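\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{\Large\bf Entropy Monotonicity for Classical Projection Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\bf Abstract
\end{center}
\noindent
The Gaussian, Laguerre and Jacobi projection processes extend to every $\beta>0$ by way of the Dixon--Anderson density, although in general they no longer come from an invariant matrix ensemble. We prove that for every $\beta>0$, each classical weight, and an arbitrary distribution of the initial eigenvalues, relative entropy and Fisher information per eigenvalue can only decrease under projection. In the Gaussian case, after centring, the same is true per degree of freedom. All the constants are best possible. The second statement is the finite size, finite temperature form of the monotonicity of free entropy due to Shlyakhtenko and Tao. As $\beta\to\infty$ it gives the discriminant inequality for derivatives of real-rooted polynomials, while the first gives Laguerre and Jacobi counterparts. For integer $\beta$ the Gaussian relative entropy is moreover convex in the level.

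\newpage
\section{Introduction}
Deleting a row and column from a Hermitian matrix gives a second spectrum which interlaces the first. For the Gaussian unitary ensemble (GUE), repeating this gives a process which describes queues in series \cite{Ba01} and has determinantal correlations \cite{JN06}. Forrester and Nagao \cite{FN11} viewed each deletion as a random corank 1 projection, and solved the Gaussian, Laguerre and Jacobi cases together. They found that at the soft edge the rank of the minor acts as the time in Dyson Brownian motion. The projection makes sense for all $\beta>0$ \cite{FR05,GS15}, and the bulk and soft edge limits of the Gaussian process are now known in this generality \cite{NV21,GXZ24}.

Dyson Brownian motion is a relaxation to equilibrium, and it has an $H$-theorem. One may ask whether projection has one too, starting from an arbitrary distribution of the eigenvalues. Answers are known at the boundaries of the parameter space. As $\beta\to0$ a projection discards a uniformly chosen eigenvalue, and the relevant statement is Han's inequality \cite{Ha78}. For matrices of infinite size, projection is a fractional free convolution power. Shlyakhtenko and Tao \cite{ST22} proved that the normalized free entropy then increases, in analogy with the solution of Shannon's problem in \cite{ABBN04}. For $\beta=\infty$ a projection differentiates the characteristic polynomial, and Garza-Vargas, Srivastava and Stier \cite{GSS26} recently proved that the normalized discriminant increases.

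Here we answer the question for all sizes $N$, all $\beta>0$ and all three classical weights. Let $\mu_N$ be any distribution of $N$ eigenvalues, and let $\mu_n$ be the distribution of the $n$ which result from $N-n$ projections. Let $\pi_N$ be a classical $\beta$-ensemble, with projections $\pi_n$, and write $D$ for relative entropy. We prove that
\begin{equation}\label{1.1}
D(\mu_n\|\pi_n)\le\frac nN\,D(\mu_N\|\pi_N).
\end{equation}
In the Gaussian case, with $\circ$ indicating that the centre of mass has been subtracted, we prove that
\begin{equation}\label{1.2}
D(\mu_n^\circ\|\pi_n^\circ)\le\frac{d_n}{d_N}\,D(\mu_N^\circ\|\pi_N^\circ),
\qquad d_n:=n-1+\beta\,\frac{n(n-1)}2 .
\end{equation}
Neither constant can be improved, and both inequalities also hold for Fisher information. The second can be stated with no reference measure: the entropy per degree of freedom of any random spectrum increases under projection.

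For $\beta=1,2,4$ and the Gaussian weight, inequalities of this kind follow by averaging over all principal minors, since the matrix entries are independent under $\pi_N$. A matrix argument of related type is given by Jekel in the appendix to \cite{ST22}. For other $\beta$ there are no such entries, and only one nested sequence of minors is defined. What remains is the matrix of squared overlaps between the eigenvectors before and after a projection. Our proof rests on the fact that this one matrix gives the Jacobian of both the projection and its time reversal. The idea of controlling Fisher information by the Jacobian of a map between zeros is taken from \cite{GSS26}. The passage from Fisher information to entropy along a diffusion is the standard one of \cite{ABBN04,CLL04,ST22}.

Section 2 defines the process and computes the two Jacobians. In Section 3 they are used to intertwine the classical diffusions at neighbouring levels. The inequalities (\ref{1.1}) and (\ref{1.2}), and convexity for integer $\beta$, are proved in Section 4. Gap probabilities and the limit $\beta\to\infty$ are treated in Section 5, and Section 6 lists what is left open. An appendix uses the same overlaps to show that the process is log-concave for $\beta\ge2$.

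\section{The projection process for general $\beta$}
\subsection{Corank 1 projections}
Throughout $\theta:=\beta/2>0$. For $\lambda=(\lambda_1<\cdots<\lambda_n)$ put
$$
\Delta(\lambda):=\prod_{i<k}(\lambda_k-\lambda_i),\qquad P_\lambda(u):=\prod_{i=1}^n(u-\lambda_i).
$$
Let $q=(q_1,\dots,q_n)$ have the Dirichlet distribution with all parameters equal to $\theta$, so that
\begin{equation}\label{qm}
\E q_i=\frac1n,\qquad \E q_iq_k=\frac{\theta+\delta_{ik}}{n(n\theta+1)} .
\end{equation}
The projection of $\lambda$ is the set of zeros $y=(y_1<\cdots<y_{n-1})$ of the random rational function
\begin{equation}\label{down}
\sum_{i=1}^n\frac{q_i}{u-\lambda_i}=\frac{P_y(u)}{P_\lambda(u)} .
\end{equation}
These interlace the $\lambda_i$, which we write as $y\prec\lambda$. Their probability density function (PDF) is the Dixon--Anderson density \cite{An91}, \cite[Ch.~4]{Fo10}
\begin{equation}\label{DA}
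\Lambda(\lambda,y)=\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,
\frac{\Delta(y)}{\Delta(\lambda)^{\beta-1}}\prod_{i,j}|\lambda_i-y_j|^{\theta-1}\,\chi(y\prec\lambda).
\end{equation}
For $\beta=1,2,4$ this is the law of the eigenvalues of a principal minor of an invariant random matrix with eigenvalues $\lambda$. By (\ref{down}), projection commutes with translations and dilations.

Given a probability measure $\mu_N$ at level $N$, we define $\mu_{n-1}:=\mu_n\Lambda$ for $n=N,\dots,2$.

\subsection{The classical weights and the reverse step}
With $a,b>0$, the classical weights and their associated polynomials $Q$ are
\begin{equation}\label{wQ}
(w(x),Q(x))=\left\{\begin{array}{lll}
(e^{-x^2/2},\ 1),&x\in\mathbb R,&{\rm Gaussian}\\
(x^{a-1}e^{-x},\ x),&x>0,&{\rm Laguerre}\\
(x^{a-1}(1-x)^{b-1},\ x(1-x)),&0<x<1,&{\rm Jacobi}.
\end{array}\right.
\end{equation}
In each case $Q$ is concave. Put $w_n:=w\,Q^{(N-n)\theta}$. This is the same weight with parameters $a_n:=a+(N-n)\theta$ and $b_n:=b+(N-n)\theta$. Let $\pi_n$ be the probability measure with PDF proportional to $\Delta(\lambda)^\beta\prod_{i=1}^nw_n(\lambda_i)$.

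The step from level $n-1$ to level $n$ is also described by a random rational function,
\begin{equation}\label{up}
F(u)=H(u)+\sum_{j=1}^{n-1}\frac{g_j}{u-y_j},\qquad
H(u)=\left\{\begin{array}{ll}
g_0-u,&{\rm Gaussian}\\
g_0/u-1,&{\rm Laguerre}\\
g_0/u+g_n/(u-1),&{\rm Jacobi}.
\end{array}\right.
\end{equation}
In the first two cases $g_0,\dots,g_{n-1}$ are independent, and $g_1,\dots,g_{n-1}$ are gamma variables of shape $\theta$ and scale 1. The variable $g_0$ is standard normal in the Gaussian case, and gamma of shape $a_n$ and scale 1 in the Laguerre case. In the Jacobi case $(g_0,\dots,g_n)$ is Dirichlet with parameters $(a_n,\theta,\dots,\theta,b_n)$. The distribution of $g$ never depends on $y$.

The function $F$ has $n$ real zeros $\lambda\succ y$. Comparing behaviour at infinity shows that in all three cases
\begin{equation}\label{FP}
F(u)=-\frac{P_\lambda(u)}{Q(u)P_y(u)} .
\end{equation}
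It is known \cite{An91,FR05}, \cite[Ch.~4]{Fo10} that these zeros have the conditional PDF
\begin{equation}\label{upd}
\frac1C\,\frac{\Delta(\lambda)}{\Delta(y)^{\beta-1}}\,
\frac{\prod_iw_n(\lambda_i)}{\prod_jw_{n-1}(y_j)}\prod_{i,j}|\lambda_i-y_j|^{\theta-1}\,\chi(y\prec\lambda),
\end{equation}
with $C$ independent of $y$. This is the change of variables from the residues of (\ref{FP}) to its zeros.

The product of (\ref{upd}) with the PDF of $\pi_{n-1}$ is equal to the product of (\ref{DA}) with the PDF of $\pi_n$. Hence $\pi_n\Lambda=\pi_{n-1}$, and (\ref{down}) and (\ref{up}) are two ways of sampling the same pair $(\lambda,y)$. We write $\E$ for expectation over this pair, and set
$$
(\Lambda h)(\lambda):=\E[h(y)\,|\,\lambda],\qquad (Uf)(y):=\E[f(\lambda)\,|\,y].
$$
The operators $\Lambda$ and $U$ are mutually adjoint. If $\mu_n=f\pi_n$ then $\mu_{n-1}=(Uf)\pi_{n-1}$.

\subsection{Overlaps}
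For $y\prec\lambda$, the residues
$$
q_i=\frac{P_y(\lambda_i)}{P_\lambda'(\lambda_i)},\qquad r_j:=-\frac{P_\lambda(y_j)}{P_y'(y_j)}
$$
are positive. Define an $n\times n$ matrix $O$, and the overlaps $x_{ij}$, by
\begin{equation}\label{O}
O_{ij}:=\frac{\sqrt{q_ir_j}}{\lambda_i-y_j},\qquad x_{ij}:=O_{ij}^2\quad(j<n),\qquad O_{in}:=\sqrt{q_i}.
\end{equation}

\begin{prop}\label{p1}
The matrix $O$ is orthogonal, and the leading $(n-1)\times(n-1)$ block of $O^T{\rm diag}(\lambda)O$ is ${\rm diag}(y)$. In particular
\begin{equation}\label{sums}
\sum_{i=1}^nx_{ij}=1,\qquad\sum_{j=1}^{n-1}x_{ij}=1-q_i,\qquad\sum_{i=1}^nx_{ij}\lambda_i=y_j .
\end{equation}
The maps defined by (\ref{down}) and (\ref{up}) have the Jacobians
\begin{equation}\label{jac}
\frac{\partial y_j}{\partial\lambda_i}\bigg|_{q}=x_{ij},\qquad
\frac{\partial\lambda_i}{\partial y_j}\bigg|_{g}=x_{ij}\,\frac{Q(\lambda_i)}{Q(y_j)} .
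\end{equation}
\end{prop}

\noindent
Proof. \quad The value and the derivative of (\ref{down}) at $u=y_j$ give
\begin{equation}\label{two}
\sum_i\frac{q_i}{\lambda_i-y_j}=0,\qquad\sum_i\frac{q_i}{(\lambda_i-y_j)^2}=\frac1{r_j}.
\end{equation}
So the columns of $O$ are unit vectors, and the last is orthogonal to the others. Partial fractions and the first identity in (\ref{two}) show that the first $n-1$ columns are mutually orthogonal. The statement about the leading block follows from $\lambda_iO_{ij}=y_jO_{ij}+\sqrt{r_j}\,O_{in}$, and (\ref{sums}) is then immediate.

Differentiating the first identity in (\ref{two}) at fixed $q$ gives the first formula in (\ref{jac}). For the second, (\ref{FP}) shows that
$$
g_j=\frac{r_j}{Q(y_j)},\qquad F'(\lambda_i)=-\frac1{q_iQ(\lambda_i)} .
$$
Differentiating $F(\lambda_i)=0$ at fixed $g$ gives $\partial\lambda_i/\partial y_j=-g_j/\big((\lambda_i-y_j)^2F'(\lambda_i)\big)$, which is the stated value.
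\hfill$\square$

\section{The classical diffusions}
\setcounter{equation}{0}
\subsection{Entropy and Fisher information}
Let ${\cal P}_n$ be the symmetric polynomials in $n$ variables. Let ${\cal C}_n$ be the smooth symmetric functions on $\mathbb R^n$ which, with all their derivatives, have polynomial growth. On ${\cal C}_n$ define
$$
{\cal E}_n(f,h):=\int\sum_{i=1}^nQ(\lambda_i)\,\partial_if\,\partial_ih\;d\pi_n,\qquad{\cal E}_n(f):={\cal E}_n(f,f).
$$
The factor $\Delta^\beta$ vanishes when two coordinates meet, and $Qw_n$ vanishes at the ends of its interval. Integration by parts therefore gives ${\cal E}_n(f,h)=-\int f\,L_nh\,d\pi_n$, where
\begin{equation}\label{L}
L_n:=\sum_i\Big(Q(\lambda_i)\partial_i^2+\frac{(Qw_n)'(\lambda_i)}{w_n(\lambda_i)}\partial_i\Big)
+\beta\sum_{i<k}\frac{Q(\lambda_i)\partial_i-Q(\lambda_k)\partial_k}{\lambda_i-\lambda_k}.
\end{equation}
The last sum has no singularity when applied to a function in ${\cal C}_n$. Hence ${\cal E}_n$ is closable in $L^2(\pi_n)$, and we use the same symbol for its closure. Since ${\cal C}_n$ is stable under composition with smooth functions having bounded derivatives, the closure is a Dirichlet form satisfying the chain rule. Let $T_t^{(n)}$ be its Markov semigroup.

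For a classical weight $(Qw_n)'/w_n$ is a polynomial of degree one. So $L_n$ maps ${\cal P}_n$ to itself without raising the degree (cf.~\cite{BF97}). Also ${\cal P}_n$ is dense in $L^2(\pi_n)$, because $\pi_n$ has exponential moments. It follows that $L_n$ has an orthonormal basis of polynomial eigenfunctions, and only the constants have eigenvalue zero. Thus $L_n$ is essentially self-adjoint on ${\cal P}_n$. In particular ${\cal P}_n$ is a core for ${\cal E}_n$, and $T_t^{(n)}f\to\int f\,d\pi_n$ in $L^2$ as $t\to\infty$. None of this requires $\beta\ge1$.

For $f\ge0$ put
$$
\Ent_n(f):=\int f\log f\,d\pi_n-\int f\,d\pi_n\,\log\!\int f\,d\pi_n,\qquad I_n(f):=4\,{\cal E}_n(\sqrt f),
$$
with $I_n(f)=\infty$ when $\sqrt f$ is not in the domain of the form. If $\mu_n=f\pi_n$, then $D(\mu_n\|\pi_n):=\Ent_n(f)$ is the relative entropy and $I(\mu_n\|\pi_n):=I_n(f)$ is the Fisher information. Both are infinite if $\mu_n$ has no density.

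Let $f$ be bounded above and below by positive constants. Then so is $T_t^{(n)}f$, and the chain rule gives
$$
\frac d{dt}\Ent_n(T^{(n)}_tf)=-{\cal E}_n(T^{(n)}_tf,\log T^{(n)}_tf)=-I_n(T^{(n)}_tf).
$$
Integrating gives de Bruijn's identity \cite[Ch.~5]{BGL14},
\begin{equation}\label{dB}
\Ent_n(f)=\int_0^\infty I_n(T_t^{(n)}f)\,dt .
\end{equation}

\subsection{Intertwining}
By (\ref{down}), the coefficients of $P_y$ are polynomials in $(\lambda,q)$. By (\ref{up}) and (\ref{FP}), the coefficients of $P_\lambda$ are polynomials in $(y,g)$. Both $(q_1,\dots,q_n)$ and $(g_1,\dots,g_{n-1})$ are exchangeable, and all moments are finite. So $\Lambda{\cal P}_{n-1}\subset{\cal P}_n$ and $U{\cal P}_n\subset{\cal P}_{n-1}$, and we may differentiate under the expectations. For $f\in{\cal P}_n$ and $h\in{\cal P}_{n-1}$, (\ref{jac}) gives
\begin{eqnarray}
\partial_i(\Lambda h)(\lambda)&=&\E\Big[\sum_jx_{ij}\,\partial_jh(y)\,\Big|\,\lambda\Big],\label{gL}\\
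Q(y_j)\,\partial_j(Uf)(y)&=&\E\Big[\sum_ix_{ij}\,Q(\lambda_i)\,\partial_if(\lambda)\,\Big|\,y\Big].\label{gU}
\end{eqnarray}

The next result is due to Ramanan and Shkolnikov \cite{RS18} in the Gaussian case, and to Assiotis \cite{As19} in the other two for $\beta\ge1$. Formulas (\ref{gL}) and (\ref{gU}) give a short proof for all parameters.

\begin{prop}\label{p2}
On $L^2(\pi_n)$ we have $UT_t^{(n)}=T_t^{(n-1)}U$.
\end{prop}

\noindent
Proof. \quad For polynomials $f$ and $h$,
$$
{\cal E}_n(f,\Lambda h)=\E\sum_{i,j}x_{ij}\,Q(\lambda_i)\,\partial_if(\lambda)\,\partial_jh(y)={\cal E}_{n-1}(Uf,h).
$$
As $U$ is the adjoint of $\Lambda$, this says that $UL_nf=L_{n-1}Uf$. The claim follows on the basis of polynomial eigenfunctions, and then on $L^2$ by continuity.
\hfill$\square$

\section{Monotonicity}
\setcounter{equation}{0}
\subsection{The three classical weights}
\begin{thm}\label{t1}
Let $\beta>0$, let $w$ be any of the weights (\ref{wQ}), and let $\mu_N$ be arbitrary. For $2\le n\le N$,
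\begin{equation}\label{main}
\frac{I(\mu_{n-1}\|\pi_{n-1})}{n-1}\le\frac{I(\mu_n\|\pi_n)}n,\qquad
\frac{D(\mu_{n-1}\|\pi_{n-1})}{n-1}\le\frac{D(\mu_n\|\pi_n)}n .
\end{equation}
In particular (\ref{1.1}) holds. Its constant $n/N$ is best possible for every choice of the parameters.
\end{thm}

\noindent
Proof. \quad Put $\kappa:=(n-1)/n$. Consider first $f=p^2+\epsilon$, with $p\in{\cal P}_n$ and $\epsilon>0$. Then $Uf$ is a polynomial, and $Uf\ge\epsilon$ on the support of $\pi_{n-1}$. So $\sqrt{Uf}$ agrees there with an element of ${\cal C}_{n-1}$. Write
$$
\eta_j:=\sum_ix_{ij}\,Q(\lambda_i)\,\partial_if(\lambda).
$$
By (\ref{gU}) and the Cauchy--Schwarz inequality for conditional expectations,
\begin{equation}\label{cs1}
I_{n-1}(Uf)=\E\sum_j\frac{\E[\eta_j|y]^2}{Q(y_j)\,\E[f|y]}\le\E\sum_j\frac{\eta_j^2}{Q(y_j)f(\lambda)} .
\end{equation}
Since $Q$ is concave, the first and third identities in (\ref{sums}) give $\sum_ix_{ij}Q(\lambda_i)\le Q(y_j)$. A second use of Cauchy--Schwarz then gives
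$$
\eta_j^2\le Q(y_j)\sum_ix_{ij}\,Q(\lambda_i)(\partial_if)^2 .
$$
We substitute this in (\ref{cs1}) and sum over $j$ by (\ref{sums}). As $q$ is independent of $\lambda$ and $\E q_i=1/n$, the result is
\begin{equation}\label{Fi}
I_{n-1}(Uf)\le\E\sum_i(1-q_i)\,\frac{Q(\lambda_i)(\partial_if)^2}{f(\lambda)}=\kappa\,I_n(f).
\end{equation}

Now let $f\ge0$ be any function with $I_n(f)<\infty$. Choose $p_k\in{\cal P}_n$ converging to $\sqrt f$ in the form norm, and put $f_k:=p_k^2+1/k$. Then $I_n(f_k)\le4\,{\cal E}_n(p_k)$, which tends to $I_n(f)$. Also $\sqrt{f_k}\to\sqrt f$ in $L^2$. Minkowski's inequality gives
$$
\big|\sqrt{Uf_k}-\sqrt{Uf}\,\big|^2\le U\big((\sqrt{f_k}-\sqrt f)^2\big),
$$
so $\sqrt{Uf_k}\to\sqrt{Uf}$ in $L^2$. A closed form is lower semicontinuous on $L^2$. Hence $I_{n-1}(Uf)\le\kappa I_n(f)$, which is the first inequality in (\ref{main}).

If $f$ is bounded above and below by positive constants, then (\ref{dB}) and Proposition \ref{p2} give
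$$
\Ent_{n-1}(Uf)=\int_0^\infty I_{n-1}(UT_t^{(n)}f)\,dt\le\kappa\int_0^\infty I_n(T_t^{(n)}f)\,dt=\kappa\,\Ent_n(f).
$$
For a general $f$ of finite entropy, apply this to $\min(f,k)+1/k$ and let $k\to\infty$. The right side converges by dominated convergence, and the left side is lower semicontinuous in $L^1$. This proves the second inequality.

It remains to show that the constant is best possible. If $\mu_N$ is a translate or a dilate of $\pi_N$, then $\mu_n$ is the same translate or dilate of $\pi_n$. In the Gaussian case, translation by $c$ gives $D(\mu_n\|\pi_n)=nc^2/2$. For the other cases put
$$
m_n:=n\big(a_n+(n-1)\theta\big)=n\big(a+(N-1)\theta\big).
$$
In the Laguerre case, dilation by $c$ gives $D(\mu_n\|\pi_n)=m_n(c-1-\log c)$. So equality is attained in these two cases. In the Jacobi case, dilation by $c$ gives $D(\mu_n\|\pi_n)=m_n\log(1/c)+{\rm O}(1)$ as $c\to0$, and the ratio of the entropies tends to $n/N$.
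\hfill$\square$

\subsection{The Gaussian case with the centre of mass removed}
In the Gaussian case the constant $n/N$ is forced by translations alone. Let $\lambda^\circ$ be $\lambda$ with its mean subtracted from each coordinate, and let $\mu_n^\circ$, $\pi_n^\circ$ be the corresponding laws. Under $\pi_n$ the mean is independent of $\lambda^\circ$. The PDF of $\pi_n^\circ$ on the hyperplane $\sum\lambda_i=0$ is
$$
\frac1{Z_n}\,\Delta(\lambda)^\beta e^{-|\lambda|^2/2}.
$$
The measure $\Delta^\beta d\lambda$ on this hyperplane is homogeneous of degree $d_n=(n-1)(1+n\theta)$, the number appearing in (\ref{1.2}).

We regard a density with respect to $\pi_n^\circ$ as a translation invariant density with respect to $\pi_n$. This defines $I(\mu_n^\circ\|\pi_n^\circ)$.

\begin{thm}\label{t2}
Let $\beta>0$, let $w$ be the Gaussian weight, and let $\mu_N$ be arbitrary. For $3\le n\le N$,
\begin{equation}\label{main2}
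\frac{I(\mu^\circ_{n-1}\|\pi^\circ_{n-1})}{d_{n-1}}\le\frac{I(\mu^\circ_n\|\pi^\circ_n)}{d_n},\qquad
\frac{D(\mu^\circ_{n-1}\|\pi^\circ_{n-1})}{d_{n-1}}\le\frac{D(\mu^\circ_n\|\pi^\circ_n)}{d_n}.
\end{equation}
Equality holds in both when $\mu_N$ is a dilate of $\pi_N$.
\end{thm}

\noindent
Proof. \quad Let $A_n$ denote conditional expectation given $\lambda^\circ$ under $\pi_n$, which integrates out the mean. It maps ${\cal P}_n$ to itself. With $Q=1$, the operator (\ref{L}) is the sum of an operator acting on the mean and an operator acting on $\lambda^\circ$. So $A_n$ commutes with $T_t^{(n)}$. In particular, the translation invariant polynomials are a core for the translation invariant part of the form.

The vector $y^\circ$ depends only on $\lambda^\circ$ and $q$. Hence if $\mu_n^\circ$ has density $f$, then $\mu_{n-1}^\circ$ has density $U^\circ f$, where $U^\circ:=A_{n-1}U$. By Proposition \ref{p2}, $U^\circ$ intertwines the two semigroups.

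Take $f=p^2+\epsilon$ with $p\in{\cal P}_n$ translation invariant, and put $\xi:=\nabla f(\lambda)$. Then $\sum_i\xi_i=0$. As before let $\eta_j=\sum_ix_{ij}\xi_i$. By (\ref{gU}), $\nabla(U^\circ f)=\E[\eta^\circ\,|\,y^\circ]$. The argument giving (\ref{cs1}) therefore shows that
\begin{equation}\label{cs2}
I_{n-1}(U^\circ f)\le\E\,\frac{|\eta^\circ|^2}{f(\lambda)} .
\end{equation}

The $\eta_j$ are the diagonal entries of the leading $(n-1)\times(n-1)$ block $M$ of $O^T{\rm diag}(\xi)O$. Since $O$ is orthogonal with last column $(\sqrt{q_i})$,
$$
\Tr M=-\sum_iq_i\xi_i,\qquad\Tr M^2=|\xi|^2-2\sum_iq_i\xi_i^2+\Big(\sum_iq_i\xi_i\Big)^2 .
$$
Dropping the off-diagonal entries of $M$ gives
\begin{equation}\label{off}
|\eta^\circ|^2\le\Tr M^2-\frac{(\Tr M)^2}{n-1}
=|\xi|^2-2\sum_iq_i\xi_i^2+\frac{n-2}{n-1}\Big(\sum_iq_i\xi_i\Big)^2 .
\end{equation}
By (\ref{qm}), the average of the right side over $q$ is
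\begin{equation}\label{avg}
|\xi|^2\Big(1-\frac2n+\frac{n-2}{n(n-1)(n\theta+1)}\Big)=\frac{d_{n-1}}{d_n}\,|\xi|^2 .
\end{equation}
Thus $I_{n-1}(U^\circ f)\le(d_{n-1}/d_n)I_n(f)$. The two approximation steps in the proof of Theorem \ref{t1} now apply without change, with $U^\circ$ in place of $U$ and $\kappa=d_{n-1}/d_n$. They give (\ref{main2}).

For the dilate of $\pi_N$ by $c$, homogeneity gives
$$
D(\mu_n^\circ\|\pi_n^\circ)=\frac{d_n}2\,(c^2-1-\log c^2),\qquad I(\mu_n^\circ\|\pi_n^\circ)=d_n\,(c-1/c)^2 .
$$
Both are proportional to $d_n$.
\hfill$\square$

\medskip
The Gaussian reference measure can be removed from this statement. Suppose $\mu_n^\circ$ has density $\rho_n$ with respect to $\Delta^\beta d\lambda$. Define its variance and its entropy per degree of freedom by
$$
\sigma_n^2:=\frac1{d_n}\int|\lambda|^2\,d\mu_n^\circ,\qquad
S_n:=-\frac1{d_n}\int\log(Z_n\rho_n)\,d\mu_n^\circ .
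$$

\begin{cor}\label{c3}
If $\sigma_N$ and $S_N$ are finite, then $\sigma_n=\sigma_N$ for $2\le n\le N$, and
\begin{equation}\label{S}
S_N\le S_{N-1}\le\cdots\le S_2\le\tfrac12\log(e\sigma_N^2).
\end{equation}
The value on the right is attained at level $n$ exactly when $\mu_n^\circ$ is a dilate of $\pi_n^\circ$.
\end{cor}

\noindent
Proof. \quad Take $\xi=\lambda^\circ$ in (\ref{off}). By Proposition \ref{p1} the block $M$ is then diagonal and $\eta^\circ=y^\circ$, so (\ref{off}) is an equality. Hence (\ref{avg}) gives $\sigma_{n-1}=\sigma_n$. From the definitions,
$$
\frac{D(\mu_n^\circ\|\pi_n^\circ)}{d_n}=\frac{\sigma_n^2}2-S_n ,
$$
and so Theorem \ref{t2} gives $S_n\le S_{n-1}$. Finally, $d_n\big(\frac12\log(e\sigma_n^2)-S_n\big)$ is the relative entropy of $\mu_n^\circ$ with respect to the dilate of $\pi_n^\circ$ by $\sigma_n$.
\hfill$\square$

\subsection{Convexity for integer $\beta$}
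Write $D_n:=D(\mu_n\|\pi_n)$ and $D_0:=0$. For exchangeable variables compared with a product measure, Han's inequality comes from a stronger fact, the convexity of $D_n$. In the Gaussian case this persists for every integer $\beta$.

\begin{prop}\label{p3}
For the Gaussian weight, $\beta\in\mathbb Z^+$ and $2\le n\le N$, we have $2D_{n-1}\le D_n+D_{n-2}$.
\end{prop}

\noindent
Proof. \quad We construct two different intermediate levels between level $n-2$ and level $n$. Let $m:=n-2$ and $z\sim\pi_m$. Independently of $z$ and of each other, let $c,c'$ be standard normal, let $\gamma,g_1,\dots,g_m,g_1',\dots,g_m'$ be gamma of shape $\theta$, and let $\omega_0,\dots,\omega_m$ be uniform on the unit sphere of $\mathbb R^\beta$. Put
$$
G(u):=u-c-\sum_j\frac{g_j}{u-z_j},\qquad
\zeta(u):=\sqrt\gamma\,\omega_0+\sum_j\frac{\sqrt{g_jg_j'}}{u-z_j}\,\omega_j ,
$$
and let $\tilde G$ be $G$ with $(c',g')$ in place of $(c,g)$. Define $y$, $y'$ and $\lambda$ by
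\begin{equation}\label{sq}
P_y=P_zG,\qquad P_{y'}=P_z\tilde G,\qquad P_\lambda=P_z\,(G\tilde G-\zeta\cdot\zeta).
\end{equation}
Given $z$, the configurations $y$ and $y'$ are independent, and each is obtained by the step (\ref{up}).

We claim that $\lambda$ is obtained from $y$ by a further, independent, step (\ref{up}). Let $Y$ be the real symmetric matrix, indexed by $0,\dots,m$, with diagonal $(c,z_1,\dots,z_m)$, with $Y_{0j}=Y_{j0}=\sqrt{g_j}$, and with all other entries zero. Its eigenvalues are $y$. Let $B$ be the $(m+1)\times\beta$ matrix with rows $\sqrt\gamma\,\omega_0$ and $\sqrt{g_j'}\,\omega_j$. Its entries are independent centred normal variables of variance $1/2$, and it is independent of $Y$. The Schur complement formula gives
$$
\Tr B^T(u-Y)^{-1}B=\sum_j\frac{g_j'}{u-z_j}+\frac{\zeta(u)\cdot\zeta(u)}{G(u)} .
$$
Comparing with (\ref{sq}),
$$
\frac{P_\lambda(u)}{P_y(u)}=u-c'-\Tr B^T(u-Y)^{-1}B .
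$$
The law of $B$ is invariant under rotation to the eigenbasis of $Y$. So the residues of the trace are independent gamma variables of shape $\theta$, independent of $Y$. This proves the claim.

Thus $(\lambda,y,z)$ has the law of three consecutive levels of the Gaussian process. By the symmetry of (\ref{sq}), so has $(\lambda,y',z)$. We may assume $\mu_n=f\pi_n$ with $D_n<\infty$. Multiply the joint law of $(\lambda,y,y',z)$ by $f(\lambda)$, and compare the new law with the old. The relative entropy of the whole is $D_n$, and that of $z$ is $D_{n-2}$. The pair $(y,z)$ has density $(Uf)(y)$, so its relative entropy is $D_{n-1}$, and the same holds for $(y',z)$.

Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Applying this conditionally on $z$ shows that the relative entropy of $(y,y',z)$ is at least $D_{n-2}+2(D_{n-1}-D_{n-2})$. It is also at most $D_n$.
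\hfill$\square$

\section{Consequences and limits}
\setcounter{equation}{0}
\subsection{Integral inequalities and gap probabilities}
Entropy inequalities of the type (\ref{1.1}) are dual to integral inequalities \cite{CLL04}. Let $\Lambda_{N,n}$ be the composition of the projections from level $N$ to level $n$.

\begin{cor}\label{c4}
For every $\beta>0$, each classical weight, and bounded measurable $\phi$,
\begin{equation}\label{BL}
\Big(\int\exp\Big(\frac Nn\,\Lambda_{N,n}\phi\Big)\,d\pi_N\Big)^{1/N}\le\Big(\int e^{\phi}\,d\pi_n\Big)^{1/n}.
\end{equation}
For any interval $J$, the quantity $\pi_n(\lambda_1,\dots,\lambda_n\in J)^{1/n}$ is non-increasing in $n$. In the Gaussian case $\pi_n(\lambda_n-\lambda_1\le s)^{1/d_n}$ is non-increasing in $n\ge2$.
\end{cor}

\noindent
Proof. \quad Put $\psi:=(N/n)\Lambda_{N,n}\phi$ and take $\mu_N$ proportional to $e^\psi\pi_N$. By (\ref{1.1}) and the Gibbs variational principle,
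$$
\log\int e^\psi d\pi_N=\int\psi\,d\mu_N-D_N\le\frac Nn\Big(\int\phi\,d\mu_n-D_n\Big)\le\frac Nn\log\int e^\phi d\pi_n .
$$

For the other statements let $K_n$ be the event in question, which we may assume has positive probability. Take $\mu_n=\pi_n(\,\cdot\,|K_n)$, so that $D_n=-\log\pi_n(K_n)$. By interlacing, $\mu_{n-1}$ is carried by $K_{n-1}$, and hence $D_{n-1}\ge-\log\pi_{n-1}(K_{n-1})$. Now apply Theorem \ref{t1}, or Theorem \ref{t2} for the translation invariant event.
\hfill$\square$

\medskip
For $\beta=2$, the Gaussian weight and $J=(-\infty,s]$, these probabilities are the distribution functions of the scaled departure times in Baryshnikov's queue \cite{Ba01}.

\subsection{The limit $\beta\to\infty$}
As $\beta\to\infty$ each $q_i$ tends to $1/n$, and (\ref{down}) becomes $P_\lambda'/(nP_\lambda)$. With $\alpha,\alpha'>0$, let $V(x)$ be
$$
x^2,\qquad x-\alpha\log x,\qquad-\alpha\log x-\alpha'\log(1-x)
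$$
in the Gaussian, Laguerre and Jacobi cases respectively. Define the electrostatic energies
$$
{\cal H}_n(\lambda):=\sum_{i=1}^n\big(V(\lambda_i)-(N-n)\log Q(\lambda_i)\big)-2\log\Delta(\lambda).
$$
By Stieltjes' theorem \cite[\S6.7]{Sz75}, each is minimized at the zeros of a classical orthogonal polynomial.

\begin{cor}\label{c5}
Let $\lambda$ consist of $N\ge2$ distinct points in the interval of the weight, and let $y$ be the zeros of $P_\lambda'$. Then
\begin{equation}\label{zero}
\frac{{\cal H}_{N-1}(y)-\min{\cal H}_{N-1}}{N-1}\le\frac{{\cal H}_N(\lambda)-\min{\cal H}_N}N .
\end{equation}
\end{cor}

\noindent
Proof. \quad Up to a dilation, $e^{-\theta V}$ is a classical weight. So Theorem \ref{t1} applies to the measures $\pi_n$ with PDF proportional to $e^{-\theta{\cal H}_n}$. By Laplace's method, $\theta^{-1}\log\int e^{-\theta{\cal H}_n}\to-\min{\cal H}_n$.

Let $\mu_N$ be uniform on a small ball about $\lambda$. Then
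$$
\theta^{-1}D_N\to\int({\cal H}_N-\min{\cal H}_N)\,d\mu_N .
$$
Let $K$ be a small compact neighbourhood of $y$. If the ball is small enough then $\mu_{N-1}(K)\to1$ as $\theta\to\infty$. The elementary bound
$$
D_{N-1}\ge-\mu_{N-1}(K)\log\pi_{N-1}(K)-\log2
$$
then gives $\liminf\theta^{-1}D_{N-1}\ge\min_K{\cal H}_{N-1}-\min{\cal H}_{N-1}$. Insert these two estimates in (\ref{main}), and shrink first the ball and then $K$.
\hfill$\square$

\medskip
The same argument applies to Theorem \ref{t2}. It gives (\ref{zero}) in the Gaussian case with $\lambda$ centred and with the denominators replaced by $(N-1)(N-2)$ and $N(N-1)$. The quadratic terms then cancel, because $|y|^2=(N-2)|\lambda|^2/N$. What remains is the statement that, for $N\ge3$,
$$
\frac{\log\Delta(y)}{(N-1)(N-2)}-\frac{\log\Delta(\lambda)}{N(N-1)}
$$
is smallest when $P_\lambda$ is a Hermite polynomial. This is the entropy monotonicity theorem of \cite{GSS26}. It is shown there that the theorem of \cite{ST22} for one variable follows in the limit of large degree.

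\section{Discussion}
\setcounter{equation}{0}
The classical weights enter the proof through two properties. The reverse step (\ref{up}) uses random variables whose law does not depend on $y$, and the polynomial $Q$ is concave. Here $Q$ is the polynomial in the Rodrigues formula, on which the unified treatment in \cite{FN11} is based. At general $\beta$ the determinantal structure is lost, but these two properties are not.

Several questions are not settled here. We have not classified the cases of equality in Theorems \ref{t1} and \ref{t2}. Proposition \ref{p3} is proved only for the Gaussian weight and integer $\beta$. Its proof needs two different minors at once, and we do not know whether convexity holds for the remaining $\beta$.

Both \cite{GSS26} and free probability also contain a Stam inequality and an entropy power inequality for sums. At general $\beta$ the sum of two spectra is defined through products of multivariate Bessel functions, and the positivity of the resulting measure is a conjecture \cite{GM20}. We have not proved that conjecture, and we obtain no inequality for sums. The results above need only projection, whose positivity is explicit in (\ref{DA}).

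\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
At $\beta=2$, the lower levels of the process are uniformly distributed on a convex polytope once the top level is given. The matrix (\ref{O}) shows that the resulting log-concavity persists for all $\beta\ge2$.

\begin{prop}\label{p4}
Let $\beta\ge2$. Given $\lambda^{(N)}$, the joint PDF of the lower levels $\lambda^{(N-1)},\dots,\lambda^{(1)}$ is log-concave. If $\lambda^{(N)}$ has PDF proportional to $\Delta^\beta\prod_iw(\lambda_i)$ for any log-concave $w$, then the joint PDF of all $N$ levels is log-concave.
\end{prop}

\noindent
Proof. \quad For $y\prec\lambda$, let $K$ be the $n\times n$ matrix with entries $K_{ij}=1/(\lambda_i-y_j)$ for $j<n$ and $K_{in}=1$. By Cauchy's determinant formula,
$$
{\cal D}(\lambda,y):=|\det K|=\frac{\Delta(\lambda)\Delta(y)}{\prod_{i,j}|\lambda_i-y_j|} .
$$
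On the interlacing cone, (\ref{DA}) is proportional to ${\cal D}^{1-\theta}(\Delta(y)/\Delta(\lambda))^\theta$. The conditional PDF of the lower levels is therefore proportional to
\begin{equation}\label{A1}
\Delta(\lambda^{(N)})^{-\theta}\prod_{n=2}^N{\cal D}(\lambda^{(n)},\lambda^{(n-1)})^{1-\theta}.
\end{equation}
The cone is convex, $\Delta$ is log-concave and $\theta\ge1$. So for both statements it suffices to show that $\log{\cal D}$ is convex.

Differentiate along the line $(\lambda+\tau s,\,y+\tau t)$ at $\tau=0$. Put $m_{ij}:=(s_i-t_j)/(\lambda_i-y_j)$ for $j<n$, and $m_{in}:=0$. Then $K'_{ij}=-K_{ij}m_{ij}$ and $K''_{ij}=2K_{ij}m_{ij}^2$. By (\ref{O}), the orthogonal matrix $O$ is obtained from $K$ by rescaling rows and columns. With $R_{ij}:=O_{ij}m_{ij}$, it follows that
$$
(\log{\cal D})''=\Tr K^{-1}K''-\Tr(K^{-1}K')^2=2\sum_{i,j}R_{ij}^2-\Tr(O^TR)^2 .
$$
The last trace is at most $\Tr(O^TR)^T(O^TR)=\sum_{i,j}R_{ij}^2$. Hence $(\log{\cal D})''\ge0$.
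\hfill$\square$

\medskip
By Pr\'ekopa's theorem every linear marginal is then log-concave. Examples are the largest eigenvalues of the successive levels, and the differences of their traces. The restriction $\beta\ge2$ is needed already for $N=2$, where (\ref{DA}) is a beta density with both parameters equal to $\theta$.

\end{document}
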